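\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{A short proof of the Hind--Lisi polydisk theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction and notation}

This note gives a short proof of the theorem of Hind and Lisi which identifies
the smallest ball containing a symplectic image of the polydisk $P(1,2)$.

We work in $\C^2$, with coordinates $z_\alpha=x_\alpha+\sqrt{-1}\,y_\alpha$ and
symplectic form $\sum dx_\alpha\wedge dy_\alpha$. The domains in question are
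\[
P(r,s)=\{\pi|z_1|^2\le r,\ \pi|z_2|^2\le s\},\qquad
B(a)=\{\pi|z_1|^2+\pi|z_2|^2\le a\}.
\]
If $P(1,2)$ embeds in $B(a)$, then comparing volumes gives $a\ge2$. The
Ekeland--Hofer capacities \cite{EH} and the ECH capacities \cite{Hu1} do not
improve on this bound. The true threshold was found in \cite{HL}.

\begin{theorem}[Hind--Lisi]\label{main}
The polydisk $P(1,2)$ embeds symplectically in $B(a)$ if and only if $a\ge3$.
\end{theorem}

Since $P(1,2)\subset B(3)$, only the obstruction needs proof. The ratio $2$ is
a borderline case: for $s>2$, folding places $P(1,s)$ in a smaller ball than
the inclusion does \cite[Proposition 4.3.9]{Sc}.

Several proofs are known, and each gives or leads to further results. The
original one stretches the neck around a Lagrangian torus and uses a finite
energy foliation and the intersection theory of punctured curves. Hutchings
\cite{Hu2} deduced the theorem from a combinatorial criterion, which rests on
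the cobordism maps of embedded contact homology and so on Seiberg--Witten
theory. Hind and Opshtein \cite{HO} proved a stronger statement about
Lagrangian tori by analyzing the indices of holomorphic buildings. For the
stabilized problem, see Hind \cite{Hi} and Siegel \cite{Si}.

The proof below uses one closed curve, holomorphic for one almost complex
structure. The only input from symplectic topology is the existence of a
rational curve of degree $d$ through $3d-1$ points of $\C P^2$. The rest is
Stokes' theorem, the coarea formula and a count of integers. In particular we
need no punctured curves, holomorphic buildings, index formulas or positivity
of intersections, and our almost complex structure need not be generic.

Several ideas are borrowed. Forcing a curve of high degree through points of
the polydisk and estimating its area is the strategy of \cite{HL}. Breaking a
sphere into many pieces of positive area is the method of Cieliebak and Mohnke
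\cite{CM}. The closest earlier argument is that of \cite{HO}, where the limit
of a degree $d$ curve is shown to have at least $3d$ such pieces. Varying the
symplectic form while the curves stay fixed is a version of Fukaya's trick,
which Shelukhin, Tonkonog and Vianna \cite{STV} use to constrain families of
Lagrangian tori. Placing the points far apart on a nearly vertical line comes
from tropical geometry \cite{Mi,BM}. Lemma \ref{loop} applies the classical
length--area method to an area bound of the kind introduced by Hofer \cite{Ho}.

\subsection{Organization and outline of the proof}\label{organize}

Suppose that $P(1,2)$ embeds in $B(a)$ with $a<3$. Fix $0<\eps\le\frac14$ such
that
\[
\lambda=1+3\eps\quad\text{satisfies}\quad\lambda a<3 .
\]
Let $(X,\omega)$ be $\C P^2$ with the Fubini--Study form for which lines have
area $3$. The complement of a line is the interior of $B(3)$. So, after
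rescaling, we may identify the interior of $P(\lambda,2\lambda)$ with an open
subset $P\subset X$. We will derive a contradiction.

Section \ref{closed} recalls the existence of rational curves. Section
\ref{convex} turns convex functions on $\R^2$ into area inequalities for such
curves. Section \ref{loops} finds a circle with controlled, nonzero winding
numbers near each constraint point. In section \ref{highdegree} we cut a curve
of degree $d$ along $3d-1$ such circles, obtaining at least $3d$ pieces.
Measured relative to either of the tori $\{\pi|z_1|^2=1,\ \pi|z_2|^2=b\}$,
$b=1,2$, each piece has positive integer area, and these areas add up to $3d$.
Hence they all equal $1$. This forces the circles to wind only in the $z_1$
direction. Each circle then accounts for area at least $1+\eps$, which is too
much when $d$ is large.

To fix notation, write
$z_\alpha=\sqrt{\mu_\alpha/\pi}\,e^{2\pi\sqrt{-1}\,\theta_\alpha}$ on the set
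$U=\{z_1z_2\ne0\}\subset P$. Thus
\[
U=Q\times\T^2,\qquad Q=(0,\lambda)\times(0,2\lambda),\qquad\T^2=\R^2/\Z^2 .
\]
The form
$\sigma=\mu\cdot d\theta=\frac12\sum(x_\alpha\,dy_\alpha-y_\alpha\,dx_\alpha)$
is a primitive of $\omega$ on all of $P$. The \emph{class} of an oriented loop
in $U$ is the pair $(k,l)=(\int d\theta_1,\int d\theta_2)\in\Z^2$.

\section{Closed curves in $X$}\label{closed}

Let $J$ be an almost complex structure on $X$ tamed by $\omega$. By a
\emph{rational curve of degree $d$} we mean a $J$-holomorphic map
$u\colon\Sigma\to X$ which represents $d$ times the class of a line, where
$\Sigma$ is a finite disjoint union of Riemann spheres and $u$ is nonconstant
on each of them. Its total area is $3d$. We quote the following standard result.

\begin{theorem}\label{exist}
For every tame $J$, every $d\ge1$ and any $3d-1$ points of $X$, there is a
rational curve of degree $d$ whose image contains these points.
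\end{theorem}

Indeed, the genus zero Gromov--Witten invariant of degree $d$ with $3d-1$ point
constraints is the classical number $N_d\ge1$ of rational plane curves of degree
$d$ through $3d-1$ general points; see \cite{RT} or \cite[Chapter 7]{MS}. This
gives a sphere for generic data. For arbitrary data, Gromov compactness
\cite[Chapter 5]{MS} gives a stable map, and we discard its constant components.

\begin{lemma}\label{integer}
Let $S$ be a compact oriented surface and $u\colon S\to X$ a smooth map with
$u(\partial S)\subset P$. Then
\[
N(S):=\int_Su^*\omega-\int_{\partial S}u^*\sigma
\]
is an integer.
\end{lemma}

\begin{proof}
Cap off the boundary circles by disks in the contractible set $P$. By Stokes'
theorem the resulting closed surface has area $N(S)$, and the periods of
$\omega$ lie in $3\Z$.
\end{proof}

\section{Convex functions and area}\label{convex}

\subsection{Logarithmic coordinates}

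The function
\[
\varphi(\xi)=\lambda\log(1+e^{\xi_1})+2\lambda\log(1+e^{\xi_2})
\]
has positive definite Hessian, and $\nabla\varphi\colon\R^2\to Q$ is a
diffeomorphism. From now on we use coordinates $(\xi,\theta)\in\R^2\times\T^2$
on $U$, where $\mu=\nabla\varphi(\xi)$. Points of $K\times\T^2$ are said to lie
\emph{over} $K\subset\R^2$. Let $J_0$ be the complex structure on $U$ with
holomorphic coordinates $\xi_\alpha+\sqrt{-1}\,\theta_\alpha$.

For a smooth function $\psi$ on $\R^2$ put $\sigma_\psi=\nabla\psi\cdot d\theta$,
so that $\sigma_\varphi=\sigma$. For a tangent vector $v=(v_\xi,v_\theta)$ we
have $J_0v=(-v_\theta,v_\xi)$, and therefore
\begin{equation}\label{hess}
d\sigma_\psi(v,J_0v)=\Hess\psi(v_\xi,v_\xi)+\Hess\psi(v_\theta,v_\theta).
\end{equation}
In particular $\omega$ tames $J_0$. The tame complex structures on a symplectic
vector space form a contractible set, so the restriction of $J_0$ to any
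compact subset of $U$ extends to a tame almost complex structure on $X$.

\subsection{Area inequalities}

A \emph{test function} is a smooth convex function on $\R^2$ whose gradient
takes values in a compact subset of $Q$.

\begin{proposition}\label{area}
Let $K\subset\R^2$ be compact and let $\mathcal F$ be a finite set of test
functions. There is a tame $J$ on $X$, equal to $J_0$ over $K$, such that the
following hold for every $\psi\in\mathcal F$ and every rational curve
$u\colon\Sigma\to X$ of degree $d$.
\begin{enumerate}
\item[(a)] The form $u^*d\sigma_\psi$ is nonnegative on $u^{-1}(K\times\T^2)$,
and its integral over this set is at most $3d$.
\item[(b)] If $S\subset\Sigma$ is a compact subsurface and $u(\partial S)$ lies
over $K$, then
\[
N(S)+\int_{\partial S}u^*\sigma_\psi\ge0 .
\]
\end{enumerate}
\end{proposition}

We call such a $J$ \emph{adapted} to $(K,\mathcal F)$.

\begin{proof}
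Let $\psi\in\mathcal F$. We have $\varphi(\xi)\ge\sup_{\mu\in Q}\mu\cdot\xi$,
while $\nabla\psi$ stays at some distance $c>0$ from $\partial Q$. By the mean
value theorem, $\varphi(\xi)-\psi(\xi)\ge c|\xi|-\psi(0)$. Choose a constant $C$
such that $h=\varphi-\psi-C$ is less than $-1$ on $K$. Then $K_\psi=\{h\le1\}$
is a compact set containing $K$.

Take a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and
$\chi(t)=t$ for $t\ge1$, and set $\tilde\psi=\psi+\chi(h)$. This function equals
$\psi$ near $K$ and $\varphi-C$ outside $K_\psi$. It is convex, because
$0\le\chi'\le1$ and
\[
\Hess\tilde\psi=(1-\chi'(h))\Hess\psi+\chi'(h)\Hess\varphi
+\chi''(h)\,dh\otimes dh .
\]
The $1$-form $\beta=\sigma_{\tilde\psi}-\sigma$ is supported over $K_\psi$, so
it extends by zero to $X$. Put $\Omega=\omega+d\beta$.

Let $J$ be any tame structure which equals $J_0$ over
$K\cup\bigcup_{\psi\in\mathcal F}K_\psi$. Over $K_\psi$ we have
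$\Omega=d\sigma_{\tilde\psi}$, and elsewhere $\Omega=\omega$. By \eqref{hess},
$\Omega(v,Jv)\ge0$ on all of $X$. Thus $u^*\Omega$ is nonnegative, with total
integral $3d$. As $\Omega=d\sigma_\psi$ over $K$, this proves (a). As
$\sigma+\beta=\sigma_\psi$ over $K$, Stokes' theorem gives
\[
0\le\int_Su^*\Omega=\int_Su^*\omega+\int_{\partial S}u^*\beta
=N(S)+\int_{\partial S}u^*\sigma_\psi,
\]
which is (b).
\end{proof}

\section{Circles on a rational curve}\label{loops}

Given $d\ge 1$, put $L=54d$ and $\rho=3L$. For $p\in\R^2$, let $D_p$ be the
square defined by $|\xi_\alpha-p_\alpha|\le\rho$ for $\alpha=1,2$, and let
\[
g_p(\xi)=\sum_{\alpha=1}^2\Bigl(\tfrac12\,\xi_\alpha
+\tfrac13\sqrt{\rho^2+(\xi_\alpha-p_\alpha)^2}\Bigr).
\]
This function is convex and its gradient lies in $[\frac16,\frac56]^2$, so it
is a test function. On $D_p$ its Hessian is at least $\frac1{9\rho}$ times the
identity.

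\begin{lemma}\label{loop}
Let $J$ be adapted to $(K,\mathcal F)$, where $D_p\subset K$ and
$g_p\in\mathcal F$. Let $u\colon\Sigma\to X$ be a rational curve of degree $d$
which passes through a point over $p$. Then there is a smoothly embedded circle
$\gamma\subset\Sigma$ such that $u(\gamma)$ lies over $D_p$ and has class
$(k,l)\ne(0,0)$ with $|k|,|l|\le L$.
\end{lemma}

\begin{proof}
Let $V=u^{-1}(\operatorname{int}D_p\times\T^2)$. We measure lengths and areas in
$V$ with the pullback of the flat metric $|d\xi|^2+|d\theta|^2$, which
degenerates only at the finitely many critical points of $u$. Since $u$ is
holomorphic, the area form is $u^*\sum d\xi_\alpha\wedge d\theta_\alpha$. By
\eqref{hess} and Proposition \ref{area}(a),
\[
\operatorname{area}(V)\le9\rho\int_Vu^*d\sigma_{g_p}\le27d\rho=L\rho/2 .
\]

Let $D'$ be the square concentric with $D_p$ and half as wide. No sphere of
$\Sigma$ is mapped entirely into $U$, because $\omega$ is exact there. Hence
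there is a path in $V$ whose image starts over $p$, stays over $D'$ and ends
over $\partial D'$. For some $\alpha$, the values of $f=\xi_\alpha\circ u$ along
this path cover an interval $I$ of length $\rho/2$. Regard $f$ as a function on
$V$. Since $|\nabla f|\le1$, the coarea formula gives
\[
\int_I\operatorname{length}(f^{-1}(c))\,dc\le\operatorname{area}(V)\le L\rho/2 .
\]
By Sard's theorem there is a regular value $c\in I$ for which $f^{-1}(c)$ has
length at most $L$.

Let $\gamma$ be a component of $f^{-1}(c)$ which meets our path. As $L<\rho/2$,
its image stays over a compact subset of $\operatorname{int}D_p$. So $\gamma$ is
compact, and hence a circle. The length bound gives $|k|,|l|\le L$. Finally,
$\theta_\alpha\circ u$ is locally a harmonic conjugate of $f$, and $\gamma$ is
part of a regular level set of $f$. By the Cauchy--Riemann equations,
$u^*d\theta_\alpha$ restricts to a nowhere vanishing form on $\gamma$. Thus
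$\int_\gamma u^*d\theta_\alpha\ne0$.
\end{proof}

\section{A curve of high degree with point constraints}\label{highdegree}

Fix $d$ so large that
\begin{equation}\label{dlarge}
(1+\eps)(3d-1)>3d .
\end{equation}
Let $L$ and $\rho$ be as in section \ref{loops}, and put $n=3d-1$ and
$\delta=\eps/L$. Note that $n<L$.

\subsection{Choice of the points}

For a large number $M$ we consider the points
\[
p_i=iM(\delta,1)\in\R^2,\qquad 1\le i\le n,
\]
and write $D_i=D_{p_i}$. Given $b\in\{1,2\}$ and
$t=(t_1,\dots,t_n)\in\{\eps-1,\,2\eps\}^n$, define vectors
\[
m_i=(1,b)+t_i(1,-\delta)+(0,\delta^3i),\qquad1\le i\le n .
\]
The first coordinate of $m_i$ is $\eps$ or $1+2\eps$, and the second lies in
$[1-\eps,2+2\eps]$. Hence $m_i\in Q$.

\begin{lemma}\label{slopes}
If $M$ is large enough, the squares $D_i$ are disjoint, and for each pair
$(b,t)$ there is a test function $\psi_{b,t}$ whose gradient equals $m_i$ on
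$D_i$ for every $i$.
\end{lemma}

\begin{proof}
The squares are disjoint once $M>2\rho$. Consider the affine functions
$F_i(\xi)=m_i\cdot\xi-\frac12\delta^3Mi^2$. Since
$m_i\cdot(\delta,1)=\delta+b+\delta^3i$, we have
\[
(F_j-F_i)(p_j+\zeta)=\tfrac12\delta^3M(j-i)^2+(m_j-m_i)\cdot\zeta .
\]
The $m_i$ lie in the bounded set $Q$, so for large $M$ this is positive whenever
$i\ne j$ and $|\zeta|\le2\rho$. The convex function $\max_iF_i$ then agrees with
$F_j$ on the $1$-neighborhood of $D_j$. Let $\psi_{b,t}$ be its convolution with
a smooth probability density supported in the unit disk. This function is smooth
and convex. Its gradient equals $m_j$ on $D_j$, and everywhere lies in the convex
hull of the $m_i$, which is a compact subset of $Q$.
\end{proof}

Fix such an $M$. Let $K=\bigcup D_i$, let $\mathcal F$ consist of the finitely
many functions $g_{p_i}$ and $\psi_{b,t}$, and let $J$ be adapted to
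$(K,\mathcal F)$. By Theorem \ref{exist} there is a rational curve
$u\colon\Sigma\to X$ of degree $d$ through the $n$ points $(p_i,0)\in U$. Lemma
\ref{loop} provides circles $\gamma_1,\dots,\gamma_n\subset\Sigma$ with
$u(\gamma_i)$ lying over $D_i$. These circles are disjoint because the $D_i$ are.

\subsection{Cutting the curve}

Call the closure of a component of $\Sigma\setminus\bigcup\gamma_i$ a
\emph{piece}. Every embedded circle in a sphere separates it. So there are at
least $n+1=3d$ pieces, and each $\gamma_i$ lies in the boundary of exactly two
of them, which induce opposite orientations on it.

For a piece $S$ and a circle $\gamma_i\subset\partial S$, let $(k_i^S,l_i^S)$ be
the class of $u(\gamma_i)$ with the boundary orientation. For $b=1,2$ put
\[
A_b(S)=N(S)+\sum_{\gamma_i\subset\partial S}(k_i^S+b\,l_i^S).
\]
This is the area of the surface obtained by extending $u|_S$ by cylinders in $U$
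until its boundary lies on the torus $\{\mu=(1,b)\}$. It is an integer by Lemma
\ref{integer}. When we sum over all pieces the boundary terms cancel, so
\begin{equation}\label{total}
\sum_SA_b(S)=3d .
\end{equation}

Now fix a piece $S$. For each $\gamma_i\subset\partial S$ set
\[
t_i^S=\begin{cases}
\eps-1&\text{if }k_i^S-\delta l_i^S>0,\\
2\eps&\text{otherwise,}
\end{cases}
\]
and complete these numbers arbitrarily to some $t\in\{\eps-1,2\eps\}^n$. Apply
Proposition \ref{area}(b) to $S$ and $\psi_{b,t}$. Over $D_i$ we have
$\sigma_{\psi_{b,t}}=m_i\cdot d\theta$, so $\gamma_i$ contributes
\[
m_i\cdot(k_i^S,l_i^S)
=(k_i^S+b\,l_i^S)+t_i^S(k_i^S-\delta l_i^S)+\delta^3i\,l_i^S
\]
to the boundary integral. By our choice of signs we obtain, for $b=1,2$,
\begin{equation}\label{key}
A_b(S)\ge\sum_{\gamma_i\subset\partial S}
\Bigl(|t_i^S|\,\bigl|k_i^S-\delta l_i^S\bigr|-\delta^3i\,l_i^S\Bigr).
\end{equation}

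\begin{lemma}\label{one}
Every piece satisfies $A_1(S)=A_2(S)=1$.
\end{lemma}

\begin{proof}
Let $(k,l)\ne(0,0)$ be integers with $|l|\le L$. If $k\ne0$ then
$|k-\delta l|\ge1-\eps\ge\delta$, and if $k=0$ then $|k-\delta l|\ge\delta$ as
well. Moreover $|t_i^S|\ge\eps$ and
$\delta^3i\,|l_i^S|\le\delta^3L^2=\eps^2\delta$. Each term of the sum in
\eqref{key} is therefore at least $\eps\delta-\eps^2\delta>0$. So $A_b(S)>0$ if
$S$ has boundary. If $S$ has no boundary, then $A_b(S)$ is the area of a
nonconstant holomorphic sphere, which is again positive.

Thus the sum \eqref{total} has at least $3d$ terms, each a positive integer.
They must all equal $1$.
\end{proof}

\begin{lemma}\label{horizontal}
All the numbers $l_i^S$ vanish.
\end{lemma}

\begin{proof}
By Lemma \ref{one}, for every piece $S$ we have
\[
\int_{\partial S}u^*d\theta_2=\sum_{\gamma_i\subset\partial S}l_i^S
=A_2(S)-A_1(S)=0 .
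\]
Each $\gamma_j$ bounds a disk in $\Sigma$, and this disk is a union of pieces.
Add the identity above over these pieces. The circles interior to the disk
cancel, leaving $\int_{\gamma_j}u^*d\theta_2=0$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{main}.}
By Lemmas \ref{loop} and \ref{horizontal}, each $u(\gamma_i)$ has class
$\pm(k_i,0)$ for some integer $k_i\ge1$, and \eqref{key} becomes
\[
A_1(S)\ge\sum_{\gamma_i\subset\partial S}|t_i^S|\,k_i .
\]
Of the two pieces adjacent to $\gamma_i$, one has $k_i^S>0$ and
$|t_i^S|=1-\eps$, and the other has $k_i^S<0$ and $|t_i^S|=2\eps$. Summing over
all pieces and using \eqref{total}, we find
\[
3d\ge(1+\eps)\sum_{i=1}^nk_i\ge(1+\eps)(3d-1).
\]
This contradicts \eqref{dlarge}. Hence $P(1,2)$ does not embed in $B(a)$ for
any $a<3$. \qed

\begin{remark}
The assumption $a<3$ was used only to arrange $\lambda>1$. This has two
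consequences. The lattice points $(1,1)$ and $(1,2)$ both lie in the open
rectangle $Q$, which gives Lemmas \ref{one} and \ref{horizontal}. Also $Q$ has
width greater than $1$, which gives the final inequality.
\end{remark}

\end{document}
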